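# Cartan bundles beyond transitivity: an h-principle for Lie–Pfaffian groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattafi proved that transitive full Lie–Pfaffian groupoids correspond to Cartan bundles. We remove the transitivity hypothesis. A full Lie–Pfaffian structure on any Lie groupoid restricts to a family of Cartan bundles over the orbits, and we determine which families arise, up to arbitrarily small gauge transformations. For every proper groupoid, regular or not, restriction is a homotopy equivalence. In particular, a proper Lie groupoid has a Cartan connection if and only if its algebroid carries a continuous representation extending the adjoint action on the isotropy algebras. We also determine which groupoids have a Cartan connection up to Morita equivalence, and construct a proper groupoid that has none.

## 1. Introduction

### Setting

Manifolds are Hausdorff and second countable. Everything is smooth unless called continuous. Spaces of smooth sections carry the weak $C^\infty$ topology.

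Let $G\rightrightarrows M$ be a Lie groupoid with algebroid $A=\ker ds|_M$, anchor $\rho=dt|_A$ and isotropy groups $G_x$. Put $\mathfrak g_x=\ker\rho_x$ and $N_x=\operatorname{coker}\rho_x$. Arrows act canonically on the $\mathfrak g_x$, by $\mathrm{Ad}$, and on the $N_x$. The groupoid is *regular* if $\rho$ has constant rank, and *proper* if $(t,s):G\to M\times M$ is proper.

Let $E$ be a representation of $G$. A form $\omega\in\Omega^1(G,t^*E)$ is *multiplicative* if
$$\omega(X\cdot Y)=\omega(X)+g\,\omega(Y)$$
for all composable $X\in T_gG$, $Y\in T_hG$. Its *symbol* is $l_\omega=\omega|_A:A\to E$, and its *symbol space* is $\ker l_\omega$.

Following [Sal, Cat], a multiplicative form $\omega$ is a *full Lie–Pfaffian structure* if it is pointwise surjective, $\ker l_\omega$ is a subalgebroid, and $\ker\omega\cap\ker ds=\ker\omega\cap\ker dt$. The symbol space is then a *bundle of ideals*: an $\mathrm{Ad}$-invariant vector subbundle $\mathfrak k\subset A$ contained in $\ker\rho$ (see §2).

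Fix a bundle of ideals $\mathfrak k$, and let $q:A\to B:=A/\mathfrak k$ be the projection. We use four spaces.

* $\mathrm{LP}(G,\mathfrak k)$ consists of the pairs $(\lambda,\omega)$, where $\lambda$ is a representation on $B$ and $\omega$ is a multiplicative $(B,\lambda)$-valued form with symbol $q$. These are the full Lie–Pfaffian structures with symbol space $\mathfrak k$, up to isomorphism of coefficients.
* $\mathrm{Cart}(G)=\mathrm{LP}(G,0)$ is the space of *Cartan connections*, also called multiplicative connections.
* $\mathrm{CB}(G,\mathfrak k)$ consists of the representations $\lambda$ on $B$ such that $\lambda_g\,q(a)=q(\mathrm{Ad}_ga)$ for all $a\in\mathfrak g_{s(g)}$. These are the smooth equivariant *families of Cartan bundles* over the orbits (see §2).
* $\mathrm T(G)$ consists of the representations on $TM$ that lift the canonical action on the spaces $N_x$.

Restriction to the orbits is the map
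$$r:\mathrm{LP}(G,\mathfrak k)\to \mathrm{CB}(G,\mathfrak k),\qquad r(\lambda,\omega)=\lambda .$$

### Previous results

* **Transitive groupoids.** The main theorem of [Cat] says that $r$ is a bijection when $G$ is transitive. For $\mathfrak k=0$ see also Blaom [Bla]. Accornero and Cattafi [AC1, AC2] developed the correspondence through Morita equivalence, again for transitive groupoids.
* **Proper regular groupoids.** Trentinaglia [T1] reduced the study of Cartan connections to that of representations on the vector bundle $\operatorname{im}\rho$.
* **General proper groupoids.** Trentinaglia asked for the obstructions to the existence and the deformation of Cartan connections [T2, Problems 1.2 and 1.3]. He reduced these problems, stratum by stratum, to problems about regular groupoids. He also proved that if $\sigma$ is a smooth splitting of $ds$ whose *effect* $dt\circ\sigma$ is a representation, then some Cartan connection has the same effect [T2, Theorem 2.1]. Fernandes and Mărcuţ [FM] proved that there is always a $\mathfrak k$-valued multiplicative form restricting to the identity on $\mathfrak k$.

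Intransitive Cartan groupoids have recently been used in sub-Riemannian geometry [BCM] and in Chern–Weil theory [AMS].

### New results

A *gauge transformation* is an automorphism $u$ of $B$ over $\mathrm{id}_M$ that is the identity on every $\mathfrak g_x/\mathfrak k_x$. It acts on $\mathrm{CB}(G,\mathfrak k)$ by $(u^*\lambda)_g=u_{t(g)}^{-1}\lambda_gu_{s(g)}$. Fix a metric on $B$. For $\alpha\in\Omega^1(M,E)$ and $X\in T_gG$, put
$$\delta\alpha(X)=\alpha(dt\,X)-g\,\alpha(ds\,X).$$

**Theorem A.** *Let $G$ be any Lie groupoid and $\lambda\in\mathrm{CB}(G,\mathfrak k)$. The following are equivalent.*

1. *Some gauge transform of $\lambda$ lies in the image of $r$.*
2. *For every continuous $\varepsilon:M\to(0,\infty)$ there is a gauge transformation $u$ with $\|u-1\|<\varepsilon$ and $u^*\lambda\in\operatorname{im}r$.*
3. *Some multiplicative $(B,\lambda)$-valued form agrees with $q$ on every $\mathfrak g_x$.*

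*Condition 3 is Morita invariant. It always holds if $G$ is proper or transitive. If $G$ is regular, it implies $\lambda\in\operatorname{im}r$. If $G$ is transitive, $r$ is bijective.*

The last sentence is the theorem of [Cat]. Our main result is the following.

**Theorem B.** *Let $G$ be any proper Lie groupoid and $\mathfrak k$ any bundle of ideals.*

**(a)** *The map $r:\mathrm{LP}(G,\mathfrak k)\to\mathrm{CB}(G,\mathfrak k)$ is a homotopy equivalence.*

**(b)** *The quotient map $\mathrm{CB}(G,0)\to\mathrm{CB}(G,\mathfrak k)$ and the effect map $\mathrm{Cart}(G)\to\mathrm T(G)$ are homotopy equivalences.*

**(c)** *The following are equivalent:*

* *$G$ has a Cartan connection;*
* *$G$ has a full Lie–Pfaffian structure with symbol space $\mathfrak k$;*
* *$TM$ has a representation lifting the action on the $N_x$;*
* *$A$ has a continuous representation extending $\mathrm{Ad}$ on the $\mathfrak g_x$.*

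**(d)** *Given $\lambda\in\mathrm{CB}(G,\mathfrak k)$ and an orbit $O$, let $\omega_O$ be the form on the transitive groupoid $G|_O$ corresponding to $\lambda$. Then $\lambda\in\operatorname{im}r$ if and only if the $\omega_O$ are the pullbacks of one smooth form on $G$, not assumed multiplicative. The fibre of $r$ through $\omega$ is $\{\omega+\delta\alpha:\alpha\rho=0\}$.*

**(e)** *Let $C\subset M$ be closed and invariant. A structure given on an invariant neighbourhood of $C$ extends to $G$, after shrinking that neighbourhood, if and only if its image under $r$ does.*

Theorem B needs no regularity assumption and no stratification, and it identifies the whole homotopy type. In particular, two Cartan connections are homotopic exactly when their representations are homotopic in $\mathrm{CB}(G,0)$. For regular $G$, the choice $\mathfrak k=\ker\rho$ gives back the reduction to representations on $\operatorname{im}\rho$.

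Example 1 shows that $r$ need be neither injective nor surjective. It also shows that membership in $\mathrm T(G)$ is strictly weaker than the hypothesis of [T2, Theorem 2.1].

**Theorem C.** **(a)** *A Lie groupoid is Morita equivalent to one with a Cartan connection if and only if it has a multiplicative 1-form, with values in some representation, that is injective on every $\mathfrak g_x$.*

**(b)** *For $G$ proper with $M/G$ connected, the following are equivalent.*

1. *$G$ is Morita equivalent to a groupoid with a Cartan connection.*
2. *$G$ is Morita equivalent to a groupoid with a full Lie–Pfaffian structure.*
3. *There is a representation $F$ such that every element of any $G_x$ acting trivially on $F_x$ acts trivially on $N_x$.*
4. *There are a compact Lie group $H$, a principal $H$-bundle $P\to M$, an $H$-equivariant surjective submersion $P\to Q$, and a surjective submersive morphism $G\to(P\times_QP)/H$ over $\mathrm{id}_M$.*
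5. *There is a representation $E$ such that every $\mathfrak g_x$ embeds in $E_x$ as a $G_x$-module.*

**(c)** *These conditions fail for a proper Lie groupoid with orbit space $S^5$ and only one nontrivial isotropy group.*

The method is to keep the representation fixed and let the symbol vary. This makes multiplicativity a linear condition. Averaging produces the correct symbol on the isotropy algebras, a coboundary makes it approximately correct on all of $A$, and a gauge transformation removes the error.

## 2. Preliminaries

Multiplication in $TG\rightrightarrows TM$ is linear on composable pairs, and $\mathrm{Ad}_ga=0_g\cdot a\cdot0_{g^{-1}}$. A multiplicative form $\omega$ with symbol $l$ vanishes on the units of $TG$. It satisfies
$$\omega(X^{-1})=-g^{-1}\omega(X),\qquad \omega(a\cdot 0_g)=l(a),\qquad l(\mathrm{Ad}_gb)=g\,l(b) \tag{1}$$
for $X\in T_gG$, $a\in A_{t(g)}$ and $b\in\mathfrak g_{s(g)}$. In particular, if $l=0$ then $\omega$ vanishes on $\ker ds$ and on $\ker dt$. Each form $\delta\alpha$ is multiplicative, with symbol $\alpha\rho$.

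**Lie–Pfaffian structures.** If $\omega$ is full Lie–Pfaffian, then $l$ is onto and $\mathfrak k=\ker l\subset\ker\rho$. By (1), $\mathfrak k$ is a bundle of ideals.

Conversely, let $\omega$ be multiplicative with $l$ onto and $\mathfrak k=\ker l\subset\ker\rho$. Then $\mathfrak k$ is a bundle of ideals, hence a subalgebroid. Moreover
$$\ker\omega_g\cap\ker ds=\mathfrak k_{t(g)}\cdot0_g\subset\ker dt,$$
and inversion gives $\ker\omega\cap\ker dt\subset\ker ds$. So $\omega$ is full Lie–Pfaffian. Identifying $E$ with $A/\mathfrak k$ through $l$ gives the description of $\mathrm{LP}(G,\mathfrak k)$ in §1.

We use one standard dictionary [CSS; AMS, §2]. A Cartan connection is equivalent to its horizontal lift $\Phi_g=(ds|_{\ker\omega_g})^{-1}$. This is a splitting of $ds$ whose effect $\nu=dt\circ\Phi$ is a representation and which satisfies $\Phi_{gh}v=\Phi_g(\nu_hv)\cdot\Phi_hv$. One recovers the pair $(\lambda,\omega)$ by
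$$\omega(X)=(X-\Phi_g\,ds\,X)\cdot0_{g^{-1}},\qquad \lambda_ga=\Phi_g(\rho a)\cdot a\cdot0_{g^{-1}}. \tag{2}$$
This correspondence is a homeomorphism. The normal action is defined by $g[ds\,X]=[dt\,X]$, so $\nu\in\mathrm T(G)$.

**Cartan bundles.** A *Cartan bundle* [Cat] is a principal $H$-bundle with a pointwise surjective equivariant 1-form $\theta$, with values in an $H$-module. One requires that $\ker\theta$ be vertical and involutive, and that $\theta$ be constant on each fundamental vector field.

Let $\lambda$ be any representation on $B$. On the principal $G_x$-bundle $P_x=s^{-1}(x)$ over the orbit of $x$, define
$$\theta_x(a\cdot0_g)=\lambda_g^{-1}q(a)\in B_x .$$
These forms are surjective, and $R_h^*\theta_x=\lambda_h^{-1}\theta_y$ for every arrow $h:x\to y$. The kernel of $\theta_x$ is spanned by the fundamental fields of the ideal $\mathfrak k_x$, so it is vertical and involutive. On the fundamental field of $b\in\mathfrak g_x$, the form takes the value $\lambda_g^{-1}q(\mathrm{Ad}_gb)$ at $g$. Hence *all the $(P_x,\theta_x)$ are Cartan bundles if and only if $\lambda\in\mathrm{CB}(G,\mathfrak k)$.*

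Conversely, take a smooth equivariant family of Cartan bundle forms $\theta_x\in\Omega^1(P_x,E_x)$. It is determined by its restriction $A\to E$ to the units. This restriction is onto and its kernel is a bundle of ideals, so the family has the form above. If $G$ is transitive, a family is the same as one Cartan bundle structure on one $P_x$.

**Proper groupoids.** We use two standard facts about a proper $G$.

**(P1)** [Cr, CM] There is a smooth family of probability measures $\mu^x$ on $t^{-1}(x)$ with $(L_g)_*\mu^{s(g)}=\mu^{t(g)}$. For $x$ in a compact set, their supports lie in a compact set. Representations have invariant metrics, and invariant open covers have invariant partitions of unity. Orbits are closed embedded submanifolds, and $M/G$ is metrizable.

**(P2)** (Weinstein–Zung; see [CS, CM].) Every $x$ lies in a submanifold $S$, transverse to the orbits, with $G|_S\cong G_x\ltimes V$ for an invariant ball $V\subset N_x$. The saturation $U$ of $S$ is open, and $G|_S\hookrightarrow G|_U$ is a Morita equivalence.

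## 3. Three lemmas and the proof of Theorem A

A smooth bundle map that vanishes on $\ker\rho$ need not factor smoothly through $\rho$. It does factor approximately.

**Lemma 1 (approximate division).** *Let $\partial:C\to D$ be a smooth map of vector bundles over $M$, and let $E$ be another vector bundle. Give $C$ and $E$ continuous metrics, and let $\varepsilon:M\to(0,\infty)$ be continuous. Suppose $f:C\to E$ is a continuous bundle map with $\|f_x|_{\ker\partial_x}\|<\varepsilon(x)$ for all $x$. Then there is a smooth $\alpha:D\to E$ with $\|f-\alpha\partial\|<\varepsilon$.*

*If $f=f_z$ depends continuously on a parameter $z$ in a metrizable space $Z$, then $\alpha_z$ can be chosen continuous in $z$ for the weak $C^\infty$ topology.*

*Proof.* At a point $x$, choose $\alpha_x$ with $\alpha_x\partial_x=f_x$ on $(\ker\partial_x)^\perp$. Then
$$\|f_x-\alpha_x\partial_x\|=\|f_x|_{\ker\partial_x}\|<\varepsilon(x).$$
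Any smooth extension of $\alpha_x$ satisfies the inequality near $x$. The inequality is convex in $\alpha$, so a partition of unity gives a global solution.

For the parametric statement, choose a solution $\alpha^w$ for each $w\in Z$. Take a locally finite partition of unity $\{\chi_j\}$ on $M$ with compact supports. The set
$$W_{j,w}=\{z:\ \|f_z-\alpha^w\partial\|<\varepsilon\text{ on }\operatorname{supp}\chi_j\}$$
is an open neighbourhood of $w$. For each $j$, take a locally finite partition of unity $\{\psi_{j,w}\}_w$ on $Z$ subordinate to these sets. Then $\alpha_z=\sum_j\chi_j\sum_w\psi_{j,w}(z)\alpha^w$ works. ∎

For a surjective submersion $f:M'\to M$, write $G[M']=M'\times_MG\times_MM'$ for the pullback groupoid. Its representations are, up to isomorphism, the pullbacks of those of $G$. Two groupoids are Morita equivalent exactly when they have isomorphic pullbacks. The next lemma is of a familiar kind (compare [AC1, FM]).

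**Lemma 2.** *Every multiplicative $f^*E$-valued 1-form $\tilde\omega$ on $G[M']$ is the sum of some $\delta\alpha$ and the pullback of a multiplicative form on $G$. Hence the existence of a multiplicative form with prescribed restrictions $\mathfrak g_x\to E_x$ is Morita invariant.*

*Proof.* When $df\,v=df\,v'$, write $\tilde\omega(v,v')$ for the value of $\tilde\omega$ on $(v,1_{df\,v},v')$. Multiplicativity gives $\tilde\omega(v,v'')=\tilde\omega(v,v')+\tilde\omega(v',v'')$. Choose local sections $\sigma_i$ of $f$ whose domains cover $M$, and a subordinate partition of unity $\chi_i$. Put
$$\alpha(v)=\sum_i(\chi_i\circ f)\,\tilde\omega(v,d\sigma_i\,df\,v).$$
Then $\tilde\omega(v,v')=\alpha(v)-\alpha(v')$, so $\tilde\omega-\delta\alpha$ vanishes on $T(M'\times_MM')$.

Two vectors of $TG[M']$ over the same vector of $TG$ differ by left and right multiplication by elements of $T(M'\times_MM')$. So $\tilde\omega-\delta\alpha$ descends along the submersion $G[M']\to G$. The resulting form is multiplicative, since composable pairs lift. The last assertion follows because $\delta\alpha$ vanishes on isotropy algebras. ∎

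Call $\eta\in\Omega^1(G,t^*E)$ *admissible* if $\eta(0_g\cdot Y)=g\,\eta(Y)$ whenever $dt\,Y=0_{s(g)}$.

**Lemma 3 (averaging).** *Let $G$ be proper. There is a linear operator $\Pi$ from admissible forms to multiplicative forms with the following properties.*

**(i)** *If $\eta$ is multiplicative, then $\Pi\eta=\eta$. If the pullback of $\eta$ to $G|_O$ is multiplicative for an orbit $O$, then $\Pi\eta=\eta$ on $T(G|_O)$.*

**(ii)** *If $\eta$ vanishes on $\ker dt$, then $\Pi\eta=\delta\alpha$ for some $\alpha$.*

**(iii)** *For each bundle map $l:A\to E$ there is an admissible $\eta_l$ such that $\mathrm{Av}(l):=\Pi\eta_l$ satisfies*
$$\mathrm{Av}(l)(a)=\int\gamma\,l(\mathrm{Ad}_\gamma^{-1}a)\,d\mu^x(\gamma)\qquad(a\in\mathfrak g_x). \tag{3}$$
*For fixed $l$, the form $\mathrm{Av}(l)$ depends continuously on the representation on the vector bundle $E$.*

*Proof.* Let $X\in T_gG$ and $t(\gamma)=s(g)$. Choose $Y\in T_\gamma G$ with $dt\,Y=ds\,X$, and set
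$$\eta^\gamma(X)=\eta(X\cdot Y)-g\,\eta(Y).$$
If $dt\,Z=0$, then $X\cdot(Y+Z)=X\cdot Y+0_g\cdot Z$. By admissibility, $\eta^\gamma(X)$ therefore does not depend on $Y$. Choosing $Y$ by a smooth splitting of $dt$ shows that it is smooth in $(X,\gamma)$ and linear in $X$.

For composable $X\in T_gG$ and $X'\in T_hG$, adding and subtracting $g\,\eta(X'\cdot Y)$ gives
$$\eta^\gamma(X\cdot X')=\eta^{h\gamma}(X)+g\,\eta^\gamma(X').$$
By left invariance of $\mu$, the form
$$\Pi\eta(X)=\int\eta^\gamma(X)\,d\mu^{s(g)}(\gamma)$$
is multiplicative.

(i) Here $\eta^\gamma(X)=\eta(X)$. In the second case, take $Y$ tangent to $G|_O$.

(ii) Put $\alpha(v)=\int\eta(Y_\gamma)\,d\mu^x(\gamma)$, where $Y_\gamma\in T_\gamma G$ is any vector with $dt\,Y_\gamma=v\in T_xM$. The two terms of $\Pi\eta(X)$ are then $\alpha(dt\,X)$ and $g\,\alpha(ds\,X)$.

(iii) Fix projections $p:TG\to\ker dt$ and $p_0:TG|_M\to A$. For $Y\in T_\gamma G$, put
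$$\eta_l(Y)=\gamma\,l\big(p_0(0_{\gamma^{-1}}\cdot pY)\big).$$
This form is admissible and equals $l$ on each $\mathfrak g_x$. For $X=a\in\mathfrak g_x$, take $Y=0_\gamma$. Since $a\cdot0_\gamma=0_\gamma\cdot\mathrm{Ad}_\gamma^{-1}a$, we get (3). Continuity follows from the formulas and the support condition in (P1). ∎

**Proof of Theorem A.** Clearly 2 implies 1. If $(u^*\lambda,\omega)\in\mathrm{LP}(G,\mathfrak k)$, then $u\omega$ is a form as in 3. So 1 implies 3.

Let $\omega$ be as in 3. Its symbol kills $\mathfrak k$, so it equals $u_0q$, where $u_0\in\operatorname{End}B$ is the identity on each $\mathfrak g_x/\mathfrak k_x$. The anchor descends to $\rho:B\to TM$, with exactly these spaces as kernels. Lemma 1 gives $\alpha$ such that $u=u_0+\alpha\rho$ satisfies $\|u-1\|<\min(\varepsilon,1)$. Then $u$ is a gauge transformation, and
$$\big(u^*\lambda,\ u^{-1}(\omega+\delta\alpha)\big)\in\mathrm{LP}(G,\mathfrak k).$$
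This proves 2. If $\rho$ has constant rank, we can solve $\alpha\rho=1-u_0$ exactly and get $u=1$.

Morita invariance is Lemma 2. If $G$ is proper, $\mathrm{Av}(q)$ satisfies condition 3 by formula (3). If $G$ is transitive, it is Morita equivalent to a Lie group $H$. On $H$, any equivariant map $c:\mathfrak h\to V$ is the symbol of the multiplicative form $a\cdot0_h\mapsto c(a)$, so condition 3 holds.

Finally, let $G$ be transitive. It is regular, so $r$ is onto. Two forms in one fibre of $r$ differ by a form with zero symbol, which vanishes on $\ker ds+\ker dt=TG$. So $r$ is injective. ∎

## 4. Proof of Theorem B

We use two elementary observations.

**(O1)** Suppose a continuous map, defined on a subset of a topological vector space, has convex fibres and a continuous section. Then it is a homotopy equivalence, by the straight-line homotopy.

**(O2)** Suppose $u=1+w$ with $\|w\|<1$. Then $u_\tau=1+\tau w$ is invertible for $\tau\in[0,1]$, and both $\|u_\tau^{-1}u-1\|$ and $\|uu_\tau^{-1}-1\|$ are at most
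$$\frac{(1-\tau)\|w\|}{1-\tau\|w\|}<1 .$$

### Part (a)

Let $\mathcal X$ be the space of pairs $(\lambda,\omega)$ such that:

* $\lambda\in\mathrm{CB}(G,\mathfrak k)$;
* $\omega$ is a multiplicative $(B,\lambda)$-valued form;
* $l_\omega=uq$ for a gauge transformation $u$ with $\|u-1\|<1$.

Then $\mathrm{LP}(G,\mathfrak k)$ is the subspace where $u=1$. By (O2), the homotopy
$$(\lambda,\omega)\mapsto(u_\tau^*\lambda,\ u_\tau^{-1}\omega) \tag{4}$$
stays in $\mathcal X$. It is a strong deformation retraction of $\mathcal X$ onto $\mathrm{LP}(G,\mathfrak k)$.

The projection $\mathcal X\to\mathrm{CB}(G,\mathfrak k)$ has convex fibres. To construct a section, let $\omega_\lambda=\mathrm{Av}(q)$, computed with the representation $\lambda$. By (3), its symbol is $u_\lambda q$, where $u_\lambda$ is the identity on every $\mathfrak g_x/\mathfrak k_x$. Both $\omega_\lambda$ and $u_\lambda$ are continuous in $\lambda$.

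Apply Lemma 1 with the metrizable parameter space $\mathrm{CB}(G,\mathfrak k)$. It gives $\alpha_\lambda$, continuous in $\lambda$, with $\|u_\lambda+\alpha_\lambda\rho-1\|<1$. So $\lambda\mapsto(\lambda,\omega_\lambda+\delta\alpha_\lambda)$ is a continuous section.

By (O1), $r$ is the composite of two homotopy equivalences, $\mathrm{LP}(G,\mathfrak k)\hookrightarrow\mathcal X\to\mathrm{CB}(G,\mathfrak k)$. ∎

### Part (b)

*The quotient map.* Let $\lambda,\lambda'\in\mathrm{CB}(G,0)$ induce the same representation on $B$. Their difference kills $\mathfrak k$ and takes values in $\mathfrak k$. Hence $(\lambda-\lambda')_g(\lambda-\lambda')_h=0$, which implies that their convex combinations are representations. So the fibres are convex.

Apply Lemma 3(iii) to a projection $A\to\mathfrak k$, with the representation $\mathrm{Ad}$ on $\mathfrak k$. By (3) and (1), the resulting symbol $p:A\to\mathfrak k$ is a projection that is equivariant on the $\mathfrak g_x$. (The existence of such a $p$ is also in [FM].) Transporting $\mathrm{Ad}\oplus\lambda$ through the isomorphism $(p,q):A\to\mathfrak k\oplus B$ gives a continuous section. Now use (O1).

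*The effect map.* Fix a metric on $TM$. Let $\mathcal Y$ be the space of pairs $(\nu,\Phi)$, with $\nu\in\mathrm T(G)$ and $\Phi:s^*TM\to TG$ a bundle map, such that
$$ds\,\Phi_gv=\varphi v,\qquad dt\,\Phi_gv=\varphi\nu_gv,\qquad\Phi_{gh}v=\Phi_g(\nu_hv)\cdot\Phi_hv \tag{5}$$
for some $\varphi\in\operatorname{End}TM$ with $\operatorname{im}(\varphi-1)\subset\operatorname{im}\rho$ and $\|\varphi-1\|<1$.

The subspace where $\varphi=1$ is $\mathrm{Cart}(G)$. Put $\varphi_\tau=1+\tau(\varphi-1)$, which induces the identity on each $N_x$. By (O2), the homotopy
$$(\nu,\Phi)\mapsto(\varphi_\tau\nu\varphi_\tau^{-1},\ \Phi\varphi_\tau^{-1})$$
deformation retracts $\mathcal Y$ onto $\mathrm{Cart}(G)$.

For fixed $\nu$, the equations (5) are linear in $(\Phi,\varphi)$. So $\mathcal Y\to\mathrm T(G)$ has convex fibres, and it remains to find a section. Fix any splitting $\sigma$ of $ds$ and put
$$\Phi^\gamma_gv=\sigma_{g\gamma}(\nu_\gamma^{-1}v)\cdot\sigma_\gamma(\nu_\gamma^{-1}v)^{-1},\qquad\Phi_gv=\int\Phi_g^\gamma v\,d\mu^{s(g)}(\gamma).$$
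This is modelled on Trentinaglia's averaging operator [T2], with the effect of $\sigma$ replaced by the independent representation $\nu$.

Cancellation gives $\Phi^{h\gamma}_g(\nu_hv)\cdot\Phi_h^\gamma v=\Phi^\gamma_{gh}v$. Integrating, we see that $\Phi$ satisfies (5) with
$$\varphi v=\int dt\,\sigma_\gamma(\nu_\gamma^{-1}v)\,d\mu^x(\gamma)\qquad(v\in T_xM).$$
Both $dt\circ\sigma_\gamma$ and $\nu_\gamma$ lift the normal action. Therefore $\operatorname{im}(\varphi-1)\subset\operatorname{im}\rho$.

Apply Lemma 1 to the transposes $(1-\varphi)^*$ and $\rho^*$. We obtain $\beta:TM\to A$, continuous in $\nu$, with $\|\varphi+\rho\beta-1\|<1$. The map
$$\Phi'_gv=\beta(\nu_gv)\cdot0_g\cdot\beta(v)^{-1}$$
satisfies (5) with $\rho\beta$ in place of $\varphi$. Hence $\nu\mapsto(\nu,\Phi+\Phi')$ is a continuous section, and (O1) applies. ∎

### Part (c)

**Lemma 4.** *Every continuous representation $(F,\lambda)$ of a proper Lie groupoid is continuously isomorphic to a smooth one.*

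*Proof.* Call a smooth vector bundle structure on $F$ over an invariant open set *good* if it is compatible with the topology and makes $\lambda$ smooth.

A continuous $G_x$-vector bundle over an invariant ball $V$ is isomorphic to $V\times F_x$, by equivariant homotopy invariance [Seg]. By (P2), $M$ is therefore covered by countably many invariant open sets with good structures. By induction, it suffices to show the following: given good structures over $U$ and $U'$, the one over $U$ extends to $U\cup U'$.

Choose an invariant continuous metric on $F$. Choose an invariant continuous function $\varepsilon:M\to[0,\frac12]$ that is positive exactly on $U\cap U'$. Over $U\cap U'$, take an endomorphism $f'$ of $F$ that is smooth from the first structure to the second and satisfies $\|f'-1\|\le\varepsilon$. Its average
$$f_x=\int\lambda_\gamma f'_{s(\gamma)}\lambda_\gamma^{-1}\,d\mu^x(\gamma)$$
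has the same two properties and is equivariant.

Extended by the identity, $f$ is a continuous equivariant automorphism of $F|_{U'}$. The pullback of the second structure by $f$ is good, and it agrees with the first over $U\cap U'$. ∎

By (a) and (b), the first three conditions in (c) are equivalent and imply the fourth.

Assume the fourth. Lemma 4 gives a smooth representation $E$ and a continuous isomorphism $l:A\to E$ that is equivariant on the $\mathfrak g_x$. Give $E$ an invariant metric, and give $A$ the continuous metric that makes $l$ an isometry. Then every $\mathrm{Ad}_\gamma$ is an isometry.

Choose a smooth $l'$ with $\|l'-l\|\le\frac12$, and put $\omega=\mathrm{Av}(l')$. For $a\in\mathfrak g_x$, formula (3) gives
$$|l_\omega(a)-l(a)|\le\int|(l'-l)(\mathrm{Ad}_\gamma^{-1}a)|\,d\mu^x(\gamma)\le\tfrac12|a|.$$
Lemma 1 gives a smooth $\alpha$ with $\|l-l_\omega-\alpha\rho\|<1$. So the symbol of $\omega+\delta\alpha$ is an isomorphism, and this form defines a Cartan connection. ∎

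### Part (d)

If $(\lambda,\omega)\in\mathrm{LP}(G,\mathfrak k)$, then $\omega$ pulls back to each $\omega_O$, by uniqueness in the transitive case.

Conversely, suppose $\eta$ pulls back to each $\omega_O$. Vectors in $\ker dt$ are tangent to the subgroupoids $G|_O$, so $\eta$ is admissible. Also $A_x\subset T(G|_O)$ for $x\in O$. By Lemma 3(i), $\Pi\eta$ has symbol $q$, so $\lambda\in\operatorname{im}r$.

The difference $\eta$ of two forms in one fibre of $r$ is multiplicative with zero symbol, so it vanishes on $\ker dt$. Lemma 3 gives $\eta=\Pi\eta=\delta\alpha$, and $\alpha\rho=l_\eta=0$. Conversely, adding such a $\delta\alpha$ does not change the symbol. ∎

### Part (e)

Necessity is clear. Suppose $(\lambda|_U,\omega_0)$ is a structure over an invariant open set $U\supset C$, with $\lambda\in\mathrm{CB}(G,\mathfrak k)$. Choose $(\lambda,\omega_1)\in\mathcal X$. Choose an invariant function $\chi:M\to[0,1]$ that is supported in $U$ and equals $1$ near $C$.

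Then $(\lambda,\chi\omega_0+(1-\chi)\omega_1)$ lies in $\mathcal X$, and its gauge transformation $u$ equals $1$ wherever $\chi=1$. The retraction (4) gives the required extension. ∎

## 5. Proof of Theorem C

### Part (a)

Necessity follows from Lemma 2.

Conversely, let $\omega$ be $E$-valued, multiplicative and injective on every $\mathfrak g_x$. Choose a bundle embedding $i:TM\to M\times\mathbb R^n$, and give the target the trivial action. The form $\omega'=(\omega,\delta i)$ takes values in $E'=E\oplus\mathbb R^n$. Its symbol $l'=(l_\omega,i\rho)$ is injective.

Let $W\subset E'$ be a vector subbundle complementary to $l'(A)$, with projection $f:W\to M$. Let $\alpha:TW\to f^*W\subset f^*E'$ be a projection onto the vertical bundle. The algebroid of $G[W]$ consists of the pairs $(v,a)\in TW\times A$ with $df\,v=\rho a$, and the anchor of $(v,a)$ is $v$.

On $G[W]$, the multiplicative form $f^*\omega'+\delta\alpha$ has symbol $(v,a)\mapsto l'(a)+\alpha(v)$. If this value is zero, then $a=0$ and $\alpha(v)=0$. The first equation makes $v$ vertical, and the second then gives $v=0$. Both bundles have rank $\operatorname{rk}A+\operatorname{rk}W$, so the symbol is an isomorphism. Thus $G[W]$ has a Cartan connection. ∎

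### Part (b)

**1 ⇒ 2** is trivial.

**2 ⇒ 3.** Properness and condition 3 are Morita invariant, so we may assume that $G$ itself carries the structure. By Theorem B(c), we can take $F=TM$.

**3 ⇒ 4.** We use the frame bundle argument familiar from orbifold theory. Let $P\to M$ be the orthonormal frame bundle of an invariant metric on $F$, with structure group $H=O(\operatorname{rk}F)$. The action groupoid $\Gamma=G\ltimes P$ is proper. For $p\in P_x$, the isotropy group $\Gamma_p$ is the kernel of the action of $G_x$ on $F_x$.

The projection from the normal space $N_p(\Gamma)$ onto $N_x$ is $\Gamma_p$-equivariant. Its kernel consists of the classes of vectors tangent to $P_x$. The group $\Gamma_p$ fixes $P_x$ pointwise, so it acts trivially on this kernel. By condition 3, it acts trivially on $N_x$. Being compact, it acts trivially on $N_p(\Gamma)$.

By (P2), every point of $P$ therefore lies in a slice $S$ that meets each orbit at most once. Let $U$ be the saturation of $S$. In $\Gamma$, the map $s:s^{-1}(S)\to S$ descends along the surjective submersion $t:s^{-1}(S)\to U$. This gives a submersion $U\to S$ whose fibres are the orbits.

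These submersions make the Hausdorff space $Q=P/\Gamma$ a manifold, and $P\to Q$ a submersion. The $H$-action descends to $Q$. The dimension of $Q$ is constant because $Q/H=M/G$ is connected.

The morphism $G\to(P\times_QP)/H$, $g\mapsto[gp,p]$, is surjective. Its algebroid map is onto, since $A_x$ surjects onto the tangent space of the orbit through $p$. So the morphism is a submersion.

**4 ⇒ 5.** The kernel $\mathfrak n\subset A$ of the induced algebroid map is a bundle of ideals, hence a representation of $G$. The morphism also makes $G$ act on $\operatorname{ad}P=P\times_H\mathfrak h$, and $\mathfrak g_x/\mathfrak n_x$ embeds equivariantly in $(\operatorname{ad}P)_x$. Since $G_x$ is compact, $E=\mathfrak n\oplus\operatorname{ad}P$ works.

**5 ⇒ 1.** Fix $x$, with orbit $O$. An embedding $\mathfrak g_x\to E_x$ extends to an equivariant bundle map $\ker\rho|_O\to E|_O$. Since $O$ is a closed submanifold, it extends further to a bundle map $l:A\to E$. By (3), $\mathrm{Av}(l)$ is injective on $\mathfrak g_x$.

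The set of points $y$ at which $\mathrm{Av}(l)$ is injective on $\mathfrak g_y$ is invariant, by (1). It is open, because it is the set where $(l_{\mathrm{Av}(l)},\rho)$ is injective. Multiplying such forms by an invariant partition of unity, we obtain multiplicative $E$-valued forms $\omega_1,\omega_2,\dots$ with locally finite supports. Their symbols $l_j$ have no common kernel on any $\mathfrak g_y$.

It remains to combine them into a form with coefficients of finite rank. Let $m$ exceed the dimension of the total space of $A$. For $c=(c_j)\in(\mathbb R^m)^{\mathbb N}$, the form $\omega_c=\sum_j\omega_j\otimes c_j$ is multiplicative with values in $E\otimes\mathbb R^m$.

Cover the open set $\{a\in A:\ l_j(a)\neq0\text{ for some }j\}$ by countably many compact sets $D$. Choose them so that, near each $D$, only finitely many $l_j$ are nonzero and $e(l_i(a))\ne0$ for some fixed index $i$ and local section $e$ of $E^*$. If $\omega_c(a)=0$ for some $a\in D$, then
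$$c_i=-\sum_{j\ne i}\frac{e(l_j(a))}{e(l_i(a))}\,c_j .$$
With the other $c_j$ fixed, this confines $c_i$ to the image of a smooth map from a manifold of dimension less than $m$. That image has measure zero.

So the set of $c$ for which $\omega_c$ vanishes at some point of $D$ has empty interior. It is closed, since $D$ is compact. By Baire's theorem, some $c$ avoids all these sets. Then $\omega_c$ is injective on every $\mathfrak g_y$, and part (a) applies. ∎

### Part (c)

Let $\mathrm{Sp}(1)$ act on $\mathbb H^2$ by left multiplication. Its orbits are the fibres of the Hopf map
$$h:\mathbb H^2\to\mathbb R^5,\qquad h(v,w)=(2\bar vw,\ |v|^2-|w|^2).$$
This map is a principal bundle away from $0$. Write $S^5=\mathbb R^5\cup\{\infty\}$, and put
$$M=\mathbb H^2\ \sqcup\ \big((S^5\setminus\{0\})\times\mathbb R^3\big).$$
Let $\pi:M\to S^5$ be $h$ on the first component and the projection on the second.

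Define $G\rightrightarrows M$ as follows. Over $\mathbb H^2\times\mathbb H^2$, it is the action groupoid $\mathrm{Sp}(1)\ltimes\mathbb H^2$. Over each of the other three components of $M\times M$, it is the closed submanifold $\{(y,y'):\pi(y)=\pi(y')\}$.

Put $M'=M\setminus\{0\}$. Then $G$ is the union of two open Lie subgroupoids, $\mathrm{Sp}(1)\ltimes\mathbb H^2$ and $M'\times_{S^5}M'$, which agree over $\mathbb H^2\setminus\{0\}$. Every composable pair lies in one of them, so $G$ is a Lie groupoid. It is proper over each component of $M\times M$. Its orbit space is $S^5$, and its only nontrivial isotropy group is $G_0=\mathrm{Sp}(1)$.

Let $E$ be any representation of $G$. Over $M'$, it is the pullback of a vector bundle on $S^5\setminus\{0\}\cong\mathbb R^5$, and that bundle is trivial. Over $\mathbb H^2$, it is equivariantly isomorphic to $\mathbb H^2\times E_0$. Restricting to the unit sphere, we conclude that
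$$S^7\times_{\mathrm{Sp}(1)}E_0\to S^4$$
is trivial.

Let $m_j$ be the weights of $E_0\otimes\mathbb C$. By the splitting principle, the second Chern class of the complexified bundle is $\frac12\sum m_j^2$ times that of the quaternionic Hopf bundle. The latter class generates $H^4(S^4;\mathbb Z)$. So all $m_j$ vanish, and $\mathrm{Sp}(1)$ acts trivially on $E_0$. Hence $\mathfrak g_0$ does not embed in $E_0$, and condition 5 fails. ∎

This obstruction comes entirely from the singular orbit. A proper regular groupoid always satisfies condition 5, with $E=\ker\rho$.

## 6. Sharpness

**Example 1.** Let $G=\mathrm{Sp}(1)\ltimes\mathbb H$. Here $A_v=\operatorname{Im}\mathbb H$ and $\rho_v(\xi)=\xi v$. Any splitting of $ds$ differs from the standard one by a smooth family of linear maps $b_{(g,v)}:\mathbb H\to\operatorname{Im}\mathbb H$. Fix a nonzero linear functional $f:\mathbb H\to\mathbb R$.

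*The image of $r$ is not $C^1$-dense.* The representation $\lambda_{(g,v)}=e^{f(gv)-f(v)}\mathrm{Ad}_g$ lies in $\mathrm{CB}(G,0)$. By (2), the representation of a Cartan connection has the form $\xi\mapsto\mathrm{Ad}_g\xi+b_{(g,v)}(\xi v)$. Its derivative in $v$ at $(-1,0)$ therefore lies in the closed linear space of maps $(v,\xi)\mapsto b_0(\xi v)$, with $b_0$ linear.

The corresponding derivative of $\lambda$ is $-2f(v)\xi$. If this were $b_0(\xi v)$, the image of $b_0$ would lie in $\mathbb R\xi$ for every $\xi\ne0$. That would force $b_0=0$, and so $f=0$. Thus $r$ is not surjective, and the $C^0$ approximation in Theorem A cannot be improved to $C^1$.

*The map $r$ is not injective.* For $\xi_0\ne0$, the form $\alpha=\xi_0\,d|v|^2$ satisfies $\alpha\rho=0$ and $\delta\alpha\neq0$ for the standard representation.

*An element of $\mathrm T(G)$ need not be the effect of any splitting of $ds$.* Let $\chi$ be a bump function equal to $1$ near $0$, with support so small that $u_v(y)=y+\chi(v)f(y)\,vi$ is invertible. Since $vi\in\operatorname{im}\rho_v$, the representation $\nu_{(g,v)}=u_{gv}\,g\,u_v^{-1}$ lies in $\mathrm T(G)$. It satisfies
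$$\nu_{(-1,v)}y=-y+2f(y)\,vi+O(|v|^2).$$
The effect of a splitting at $(-1,v)$ is $y\mapsto-y-b_{(-1,v)}(y)\,v$. Equality would make right multiplication by $i$ equal to a left multiplication on $\mathbb H$, which is false.

**Example 2.** Properness cannot be dropped from Theorem B. Consider the bundle of groups over $\mathbb R$ whose fibre at $\tau$ is $\mathbb R^2$ with product
$$(a,b)(a',b')=(a+a',\ b+e^{\tau a}b').$$
Here $\mathrm{CB}(G,0)=\{\mathrm{Ad}\}$. A Cartan connection on a bundle of Lie groups makes its bundle of Lie algebras locally trivial [AMS, §6]. In this example only the fibre at $\tau=0$ is abelian, so $\mathrm{Cart}(G)$ is empty.
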